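\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{fact}[subsection]{Fact}
\newenvironment{remark}%
   {\refstepcounter{subsection}\medbreak\noindent{\bf Remark \thesubsection\space}}%
   {\par\medbreak}
\newenvironment{proof}[1][\unskip]%
   {\medbreak\noindent{\it Proof #1:\space}}%
   {\hfill$\blacksquare$\par\medbreak}
\newcommand{\df}{\bf}
\newcommand{\NN}{{\bf N}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\UU}{{\bf U}}
\newcommand{\cL}{{\cal L}}
\newcommand{\res}{\mathop{\rm res}\nolimits}

\title{$P$-minimal expansions of $p$-adic fields\\ without Skolem functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

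\begin{document}

\maketitle

\begin{abstract}
  On every finite extension $K$ of $\QQ_p$ we construct a $P$-minimal
  structure without definable Skolem functions. Such structures were
  previously known only on non-standard fields. Ours is generated by one
  clopen subset of $K^2$. It has no cell decomposition in the sense of
  Denef, and it defines a compact set for which curve selection and
  triangulation fail. The construction also gives continuum many
  $P$-minimal expansions of $K$, no two of which have a common $P$-minimal
  expansion.
\end{abstract}

\section{Introduction}
\label{se:intro}

We work over a finite extension $K$ of $\QQ_p$, with valuation
$v:K^\times\to\ZZ$ and valuation ring $R$. No difficulty is avoided by taking
$K=\QQ_p$, and the reader is welcome to do so. Parameters are always allowed
in definitions. This section is informal, and the objects it mentions are
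defined in Section~\ref{se:notation}.

An expansion of the field $K$ is {\df $P$-minimal} \cite{HM97} if, in every
elementarily equivalent structure, the definable subsets of the line are
semi-algebraic. The notion is modelled on o-minimality. Every o-minimal
field has the following four properties, and so does the semi-algebraic
structure on $K$ (see \cite{Dri84}, \cite{Den86} and \cite{Dar19}).
\begin{description}
  \item[(Sko)] Every definable family of non-empty sets has a definable
    choice function.
  \item[(Cell)] Every definable set is a finite union of cells, described by
    definable functions.
  \item[(Cur)] Every point in the closure of a definable set can be approached
    along a definable curve in that set.
  \item[(Tri)] Every definable set is definably homeomorphic to the union of a
    finite complex of simplexes.
\end{description}
Over $K$, the cells are those of Denef \cite{Den86} and the simplexes those of
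Darni\`ere \cite{Dar17}.

Much of $P$-minimal geometry depends on (Sko). Mourgues \cite{Mou09} proved
that it is equivalent to (Cell). By the work of Darni\`ere and Halupczok
\cite{DH17}, completed by Cubides Kovacsics and Delon \cite{CD22}, it is also
equivalent to cell preparation for definable functions. It holds in the
subanalytic structure \cite{DD88}, which is $P$-minimal by \cite{DHM99}.

The closest earlier work is that of Cubides Kovacsics and Nguyen \cite{CN17},
who found a $P$-minimal structure in which (Sko) fails. They thicken the graph
of a transcendental analytic function by an infinitely small radius. This
needs a non-standard field, since over $\QQ_p$ a thickening of positive radius
would be a finite union of boxes. Their work leaves open whether every
$P$-minimal expansion of $\QQ_p$ itself has definable Skolem functions, and as
far as we know the question has remained open since.

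We answer it in the negative. The counterexample is the set
\begin{displaymath}
  A=\Big\{(y,z)\in K^2 : z-\sum_{\ell\leq -v(y)} c_\ell\, y^{1/\ell}\in R\Big\},
\end{displaymath}
where $\ell$ runs over almost all primes, and the roots and coefficients are
suitably chosen. We prove that $(K,A)$ is $P$-minimal
(Theorem~\ref{th:pmin}) and has none of the four properties above
(Theorems~\ref{th:skolem} and \ref{th:triang}). In particular the
triangulation theorem of \cite{Dar19} does not extend to all $P$-minimal
expansions of $\QQ_p$.

By varying the coefficients we also find that $K$ has no largest $P$-minimal
expansion (Theorem~\ref{th:incomp}). This is the $p$-adic counterpart of a
theorem of Rolin, Speissegger and Wilkie \cite{RSW03}. To our knowledge it
gives the first $P$-minimal expansions of $\QQ_p$ which are not reducts of the
subanalytic one.

\medskip

The plan is the following. Section~\ref{se:levels} sorts the large points of an
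elementary extension into clusters, on each of which $A$ is governed by
Taylor's formula. Section~\ref{se:jets} shows that the Taylor coefficients at
new clusters are as independent as they can be. We use this in
Section~\ref{se:chain} to build a back-and-forth system and prove
$P$-minimality. Section~\ref{se:appli} comes back to $K$ and contains the
negative results.

\paragraph{Extension along a chain.}

The scheme of the proof resembles the Monohedral Division of \cite{Dar17}. In
that paper the faces of a polytope are obtained by sending some valuations to
infinity, and the simplexes are the polytopes whose faces form a chain. A
division is built on the smallest faces first, then lifted to larger and larger
ones without changing what has already been done.

We build partial isomorphisms in a similar order. A point $x$ of the unit ball,
taken in an elementary extension, determines a chain of faces: to each convex
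subgroup $H$ of the value group corresponds the face on which the coordinates
with valuation beyond $H$ are set to zero. When $x$ is adjoined to a field, we
climb the chain of these subgroups and deal at each step with the clusters
belonging to one of them. The later steps leave the earlier ones undisturbed.
The theorems of \cite{Dar17}
are stated for a fixed modulus, whereas the valuation of our $\ell$-th
term is affine only on congruence classes mod $\ell$.

Two other ingredients have well known ancestors. Series whose exponents have
unbounded denominators were used by Mac Lane and Schilling \cite{MS39} to produce
transcendental immediate extensions. Generic coefficients were used by Le Gal
\cite{LG10} to produce o-minimal structures.

\section{Notation, definitions}
\label{se:notation}

Let $\pi$ generate the maximal ideal of $R$, and let $q$ be the cardinality of
the residue field. Choose $m\geq1$ such that $1$ is the only root of unity in
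$1+\pi^mR$, and put
\begin{displaymath}
  Q=\bigcup_{k\in\ZZ}\pi^k(1+\pi^mR).
\end{displaymath}
This is a torsion-free semi-algebraic subgroup of $K^\times$.

We write $\PP$ for the set of primes which do not divide $p(q-1)$. {\em The
letters $\ell,\ell'$ always denote elements of $\PP$.} By Hensel's lemma an
element of $K^\times$ has an $\ell$-th root in $K$ if and only if $\ell$ divides its
valuation, and this root is then unique. For $y\in Q$ let $s_\ell(y)$ be the
integer $s$ such that $0\leq s<\ell$ and $\ell$ divides $v(y)+s$.

Fix a family $c=(c_{\ell,s})_{\ell\in\PP,\,0\leq s<\ell}$ of elements of $R$ which is
{\em algebraically independent over $\QQ$}. For $y\in Q$ and $k,n\in\NN$ we let
\begin{displaymath}
  r_\ell(y)=\big(\pi^{s_\ell(y)}y\big)^{1/\ell},\qquad
  f_\ell(y)=c_{\ell,s_\ell(y)}\,r_\ell(y),\qquad
  F_{k,n}(y)=\sum_{\ell\leq n}\binom{1/\ell}{k}f_\ell(y).
\end{displaymath}
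These functions are semi-algebraic. The binomial coefficients belong to
$\ZZ_p$, and $v(f_\ell(y))\geq v(y)/\ell$. We define $F_k:K\to K$ by
\begin{displaymath}
  F_k(y)=F_{k,\max(0,-v(y))}(y)\ \mbox{ if }y\in Q,\qquad
  F_k(y)=0\ \mbox{ otherwise},
\end{displaymath}
and we call $(F_k(y))_{k\in\NN}$ the {\df jet} at $y$. Finally
\begin{displaymath}
  A_k=\big\{(y,z)\in K^2 : z-F_k(y)\in R\big\},\qquad A=A_0.
\end{displaymath}
Each $F_k$ is continuous, so each $A_k$ is clopen. Let $\cL$ be the language of
rings with a predicate for each $A_k$. Note that the functions $F_k$ are
{\em not} part of $\cL$.

\begin{lemma}\label{le:estimates}
  Let $k,n\in\NN$, let $D\geq1$ be an integer, and let $y\in Q$ with $v(y)\leq0$.
  \begin{description}
    \item[(Asy)] If $v(y)\leq-n$ then $v\big(F_k(y)-F_{k,n}(y)\big)\geq v(y)/(n+1)$.
      In particular $v(F_k(y))\geq v(y)$.
    \item[(Tay)] If $u\in\pi^mR$ and $Dv(u)+v(y)\geq0$ then
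      \begin{displaymath}
        F_k\big(y(1+u)\big)\equiv(1+u)^k\sum_{j<D}\binom{j+k}{k}F_{j+k}(y)\,u^j
        \quad\mbox{mod }R.
      \end{displaymath}
  \end{description}
\end{lemma}

\begin{proof}
Only terms with $\ell\geq n+1$ occur in $F_k(y)-F_{k,n}(y)$, which gives (Asy).
For (Tay), note that $y(1+u)$ is in $Q$, has the same valuation as $y$, and
satisfies $f_\ell(y(1+u))=f_\ell(y)(1+u)^{1/\ell}$. For $a\in\ZZ_p$ we have
\begin{displaymath}
  \binom{a}{k}(1+u)^a=(1+u)^k\sum_{j\geq0}\binom{j+k}{k}\binom{a}{j+k}u^j.
\end{displaymath}
Put $a=1/\ell$, multiply by $f_\ell(y)$ and sum over $\ell\leq-v(y)$. The terms with
$j\geq D$ have valuation at least $v(y)+Dv(u)\geq0$.
\end{proof}

Let $\UU$ be a $(2^{\aleph_0})^+$-saturated elementary extension of the field $K$
equipped with all the functions $F_k$, and let $\Gamma=v(\UU^\times)$. We keep the names
$R$, $Q$, $F_k$, $A_k$, etc.\ for the corresponding objects of $\UU$.
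Lemma~\ref{le:estimates} remains true there. By convention the subfields of
$\UU$ that we consider contain $K$, and the isomorphisms between them fix $K$.

A {\df submodel} is a subfield which is algebraically closed in $\UU$. The
smallest submodel containing a field $E$ is denoted $\langle E\rangle$. The following is
Macintyre's theorem, in the form given by Prestel and Roquette
\cite{Mac76,PR84}.

\begin{fact}\label{fa:qe}
  In the language of rings:
  \begin{enumerate}
    \item Every submodel is an elementary substructure of $\UU$.
    \item Let $\sigma:E\to E'$ be an isomorphism of subfields. Assume that for all
      $n\geq1$ and $a\in E$, $a$ is an $n$-th power in $\UU$ if and only if $\sigma a$ is.
      Then $\sigma$ is elementary, and extends to an isomorphism $\langle E\rangle\to\langle E'\rangle$.
  \end{enumerate}
\end{fact}

Thus submodels are stable under the functions $r_\ell$ and $F_{k,n}$.
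Isomorphisms between submodels commute with these functions and preserve $R$
and $Q$.

We will twice use the classical fact that, for $\ell$ prime, $X^\ell-a$ is
irreducible over any field in which it has no root. Its roots then have trace
zero over that field.

\section{Levels and clusters}
\label{se:levels}

A {\df level} is a proper convex subgroup $H$ of $\Gamma$ containing $\ZZ$. It defines a
valuation $w_H:\UU^\times\to\Gamma/H$, coarser than $v$. We write $\res_H E$ for the residue
field of a subfield $E$, and $\bar a$ for the residue of $a$. For non-zero $a,b$ we let
\begin{displaymath}
  a\sim_H b\iff w_H(a-b)>w_H(a).
\end{displaymath}
The index $H$ is dropped when no confusion can arise.

The valuation $w$ is Henselian and trivial on $K$, so its residue characteristic
is zero. If $a\sim b$ then $a/b$ belongs to $Q$ and is an $n$-th power for every $n$.
If $M$ is a submodel then $(M,w)$ is Henselian, and $w(M^\times)$ is divisible because
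$v(M^\times)$ is a $\ZZ$-group. Moreover $\res M$ is algebraically closed in $\res\UU$, by
Hensel's lemma.

Let $M\subseteq L$ be subfields. The extension $L/M$ is {\df $H$-immediate} if every
$a\in L^\times$ satisfies $a\sim_H b$ for some $b\in M^\times$. It is then $H'$-immediate for every
level $H'\subseteq H$. We say that $L/M$ is {\df $H$-finitary} if, for every intermediate
field $E$ finitely generated over $M$, the group $w(E^\times)/w(M^\times)$ and the field
extension $\res E/\res M$ are finitely generated.

\begin{lemma}\label{le:dicho}
  Let $H$ be a level, $M$ a submodel and $L$ a field containing $M$.
  \begin{enumerate}
    \item\label{it:hull} If $L/M$ is $H$-immediate (resp.\ $H$-finitary) then so is
      $\langle L\rangle/M$.
    \item\label{it:gauss} If $L/M$ is $H$-finitary, and $\eta$ is a family of $w$-integral
      elements whose residues are algebraically independent over $\res L$, then
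      $L(\eta)/M$ is $H$-finitary.
    \item\label{it:dicho} For every $x\in\UU$, the extension $\langle M(x)\rangle/M$ is $H$-immediate
      or $H$-finitary.
  \end{enumerate}
\end{lemma}

\begin{proof}
Passing from $L$ to $\langle L\rangle$ makes a torsion extension of the value group and an
algebraic extension of the residue field. If $L/M$ is immediate both are trivial,
by the above properties of $M$. Now let $L/M$ be finitary. A field finitely generated
over $M$ inside $\langle L\rangle$ lies in a finite extension of one inside $L$. A finite extension
has finite ramification index and residue degree. Finite generation passes to
subgroups and to subextensions, and the first point follows.

For the second point, let $E\subseteq L$ and let $\eta_1,\dots,\eta_n$ be members of $\eta$. Then
$E(\eta_1,\dots,\eta_n)$ has the same value group as $E$, and its residue field is
$(\res E)(\bar\eta_1,\dots,\bar\eta_n)$.

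For the last point we may assume $x\notin M$, and it is enough to consider $M(x)/M$.
Suppose first that $w(x-a)$, for $a\in M$, has no maximum. Then $x$ is a pseudo-limit
of a pseudo-Cauchy sequence of $M$ with no pseudo-limit in $M$. A Henselian field
of residue characteristic zero has no proper immediate algebraic extension. So this
sequence is of transcendental type and $M(x)/M$ is immediate, by Theorems~2 and 3 of
\cite{Kap42}.

Suppose now that the maximum is reached at $a$, and let $t=x-a$. Then $t\not\sim b$ for
every $b\in M^\times$. If $w(t)\notin w(M^\times)$, the field $M(x)$ has value group
$w(M^\times)\oplus\ZZ w(t)$ and residue field $\res M$. Otherwise some $u=t/b$ with $b\in M^\times$ is a unit
whose residue is transcendental over $\res M$, and the second point applies to $M(u)$.
\end{proof}

An element $y$ of $\UU$ is {\df large} if $y\in Q$ and $v(y)<-n$ for every $n\in\NN$. Its
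level is
\begin{displaymath}
  H_y=\big\{\gamma\in\Gamma : n|\gamma|<-v(y)\mbox{ for every }n\in\NN\big\},
\end{displaymath}
the largest convex subgroup not containing $v(y)$. Its {\df cluster} is the set of
all $y'\sim_{H_y}y$. The elements of this cluster are large and have the same valuation as
$y$, so the clusters form a partition of the set of large elements.

Let $\sigma:L\to L'$ be an isomorphism of submodels, and $y\in L$. We say that $\sigma$ is
{\df good at $y$} if for every $k\in\NN$ there is $z\in L$ such that
\begin{displaymath}
  (y,z)\in A_k\quad\mbox{and}\quad(\sigma y,\sigma z)\in A_k.
\end{displaymath}
As $\sigma$ preserves $R$, it follows that for every $z'\in L$ we have $(y,z')\in A_k$ if and
only if $(\sigma y,\sigma z')\in A_k$. Every extension of $\sigma$ to a larger submodel is again good
at $y$.

\begin{lemma}\label{le:cluster}
  Let $\sigma:L\to L'$ be an isomorphism of submodels, and $y\in L$.
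  \begin{enumerate}
    \item If $y$ is not large then $\sigma$ is good at $y$.
    \item If $y$ is large and $\sigma$ is good at $y$, then $\sigma$ is good at every point of $L$
      in the cluster of $y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
If $y\notin Q$, take $z=0$. If $y\in Q$ is not large then $n=\max(0,-v(y))$ is a standard
integer, which is the same for $y$ and $\sigma y$. We take $z=F_{k,n}(y)$.

For the second point let $z_0,z_1,\dots$ witness that $\sigma$ is good at $y$, and let
$y'=y(1+u)\in L$ be in the cluster of $y$. Since $v(u)>H_y$, there is an integer $D\geq1$ with
$Dv(u)+v(y)\geq0$. The same inequality holds for $\sigma u$ and $\sigma y$. By (Tay) the element
$(1+u)^k\sum_{j<D}\binom{j+k}{k}z_{j+k}u^j$ is a witness for $y'$ and $k$.
\end{proof}

\section{Independence of the jets}
\label{se:jets}

The main difficulty of the paper lies in this section. We want to adjoin to a field $L$
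the jets at some points of $L$, and to know the resulting field from $L$ alone. We will
see that a polynomial in these jets always has the same leading term as the same
polynomial in their truncations, provided the clusters of the points are new. The
reason is that the $\ell$-th term of a jet brings in an $\ell$-th root, which nothing
constructed before it can cancel.

For the whole section we fix a level $H$, with $w=w_H$, and the following data.
\begin{description}
  \item[(Fin)] Submodels $M\subseteq L$ such that $L/M$ is $H$-finitary.
  \item[(New)] Large elements $y_1,\dots,y_N$ of $L$, of level $H$, whose clusters are
    pairwise distinct and do not meet $M$.
  \item[(Jet)] An integer $D\geq0$ and elements $\eta_{i,k}\in F_k(y_i)+R$ of $\UU$, for
    $1\leq i\leq N$ and $0\leq k\leq D$.
\end{description}
We write $\eta=(\eta_{i,k})$, and $\eta^n=(F_{k,n}(y_i))$ for its $n$-th {\df truncation}, which
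is a tuple of $L$. By (Asy),
\begin{equation}\label{eq:trunc}
  w\big(\eta_{i,k}-\eta^n_{i,k}\big)\geq w(y_i)/(n+1).
\end{equation}
Each $w(y_i)$ is negative. Since $H$ is the level of $y_i$, for every $\delta>0$ in $\Gamma/H$ we have
\begin{equation}\label{eq:arch}
  \delta+w(y_i)/n>0\quad\mbox{for all large enough }n\in\NN.
\end{equation}
For a polynomial $P$ in variables $Y=(Y_{i,k})$ and a multi-index $\alpha$ we let
$P_\alpha=\partial^\alpha P/\alpha!$.

\begin{proposition}\label{pr:jets}
  For every non-zero $P\in L[Y]$ we have $P(\eta)\neq0$ and
  \begin{equation}\label{eq:dom}
    w\big(P_\alpha(\eta)\big)>w\big(P(\eta)\big)\quad\mbox{for every }\alpha\neq0.
  \end{equation}
  Consequently $P(\eta)\sim P(\eta^n)$ for all large enough $n$.
\end{proposition}

The last assertion follows from (\ref{eq:dom}) by expanding $P(\eta^n)$ at $\eta$ and using
(\ref{eq:trunc}) and (\ref{eq:arch}). The proof of (\ref{eq:dom}) rests on two claims. The
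first says that the $\ell$-th terms of the jets do not cancel each other, the second that
the earlier terms do not cancel them.

\begin{claim}\label{cl:noncancel}
  Let $I$ be a non-empty set of pairs $(i,k)$, and let $(b_{i,k})_{(i,k)\in I}$ be non-zero
  elements of $\UU$. Assume that $w(b_{i,k})=\beta$ and $w(y_i)=\kappa$ do not depend on
  $(i,k)\in I$. Then for all large enough $\ell$ the sum
  \begin{equation}\label{eq:S}
    S_\ell=\sum_{(i,k)\in I}b_{i,k}\binom{1/\ell}{k}f_\ell(y_i)
  \end{equation}
  has value $w(S_\ell)=\beta+\kappa/\ell$.
\end{claim}

\begin{proof}
We discard the indexes $i$ which do not occur in $I$, and assume that the index $1$ occurs.
Dividing by one of the $b_{i,k}$, we may assume that $\beta=0$. Put $\lambda_i=y_i/y_1$, a unit for
$w$, and
\begin{displaymath}
  p_i(T)=\sum_{k\,:\,(i,k)\in I}\bar b_{i,k}\binom{T}{k}.
\end{displaymath}
These are non-zero polynomials. Let $k_0$ be the subfield of $\res\UU$ generated over $\QQ$
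by $\pi$, the $\bar\lambda_i$ and the $\bar b_{i,k}$. Here we identify $K$ with its image in $\res\UU$.

For $i\neq1$, $\bar\lambda_i$ is not a root of unity. Otherwise Hensel's lemma would give a root of
unity $\zeta\sim\lambda_i$. It would belong to $Q$, hence be equal to $1$, and $y_i$ would be in the
cluster of $y_1$.

Since $k_0$ is finitely generated, the following hold for all large enough $\ell$.
\begin{enumerate}
  \item $p_1(1/\ell)\neq0$.
  \item The elements $c_{\ell,0},\dots,c_{\ell,\ell-1}$ are algebraically independent over $k_0$.
    Indeed $k_0$ has finite transcendence degree, so the family $c$ becomes algebraically
    independent over $k_0$ once finitely many of its members are removed.
  \item For $i\neq1$, $\bar\lambda_i$ is not an $\ell$-th power in $k_0$. Indeed the multiplicative
    group of a finitely generated field is free abelian modulo torsion.
\end{enumerate}
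Fix such an $\ell$, and let $s_i=s_\ell(y_i)$ and $t_i=r_\ell(y_i)/r_\ell(y_1)$. We have
$t_i^\ell=\pi^{s_i-s_1}\lambda_i$, so $t_i$ is a unit and $\bar t_i$ is algebraic over $k_0$. As
$w(r_\ell(y_1))=\kappa/\ell$, we must show that the residue of $S_\ell/r_\ell(y_1)$, namely
\begin{displaymath}
  \sum_i p_i(1/\ell)\,c_{\ell,s_i}\,\bar t_i,
\end{displaymath}
is not zero. If it were, then by the second point the coefficient of $c_{\ell,s_1}$ would
vanish:
\begin{displaymath}
  p_1(1/\ell)+\sum_{i\neq1,\ s_i=s_1}p_i(1/\ell)\,\bar t_i=0.
\end{displaymath}
In this sum $\bar t_i^{\,\ell}=\bar\lambda_i$, so each $\bar t_i$ has trace zero over $k_0$ by the third point.
Taking traces gives $p_1(1/\ell)=0$, against the first point.
\end{proof}

\begin{claim}\label{cl:ramif}
  Let $E\subseteq L$ be a finitely generated extension of $M$ containing $y_1,\dots,y_N$. Let
  $E_\ell$ be generated over $E$ by all the $r_{\ell'}(y_i)$ with $\ell'<\ell$. If $\ell$ is large
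  enough, then for every $z\in E_\ell$ and every $E$-linear combination $S$ of
  $r_\ell(y_1),\dots,r_\ell(y_N)$ we have $w(z+S)\leq w(S)$.
\end{claim}

\begin{proof}
Let $E^h\subseteq L$ be the Henselisation of $(E,w)$. It has the same value group and residue
field as $E$. We first show that, for $\ell$ large enough, no element $\pi^sy_i$ with $s\in\ZZ$ is an
$\ell$-th power in $E^h$.

The group $w(E^\times)/w(M^\times)$ is finitely generated by (Fin), and torsion-free because
$w(M^\times)$ is divisible. If $w(y_i)\notin w(M^\times)$, its class in this group is divisible by only
finitely many primes, and we are done.

Otherwise write $y_i=au$ with $a\in M^\times$ and $w(u)=0$. By (New), $\bar u\notin\res M$, so $\bar u$ is
transcendental over $\res M$. By (Fin) there is then a valuation $\nu:(\res E)^\times\to\ZZ$,
trivial on $\res M$, with $\nu(\bar u)\neq0$. Suppose that $\pi^sy_i=x^\ell$ with $x\in E^h$. Then
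$w(x)\in w(M^\times)$, so $x=bx'$ with $b\in M^\times$ and $w(x')=0$. Hence $\bar u$ is the product of
$\bar x'^{\,\ell}$ and an element of $\res M$, and $\ell$ divides $\nu(\bar u)$. This excludes all
large $\ell$.

Fix $\ell$ large enough, and let $E'$ be the compositum of $E^h$ and $E_\ell$. Since $\ell'$-th roots
are unique in $\UU$, adjoining $r_{\ell'}(y_i)$ to a field containing $E$ is an extension of
degree $1$ or $\ell'$. So $[E':E^h]$ is prime to $\ell$. Each polynomial $X^\ell-r_\ell(y_i)^\ell$ is
irreducible over $E^h$, and therefore remains so over $E'$.

Let $\tau$ be the trace from $E'(r_\ell(y_1),\dots,r_\ell(y_N))$ to $E'$, divided by the degree. We
have $\tau(z)=z$ and $\tau(S)=0$. The field $E'$ is Henselian of residue characteristic zero,
so $w(\tau(x))\geq w(x)$ for every $x$. With $x=z+S$ this gives $w(z)\geq w(z+S)$, and hence
$w(S)\geq w(z+S)$.
\end{proof}

\begin{proof}[(of Proposition~\ref{pr:jets})]
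We use induction on the degree of $P$, the case of constants being trivial. Let $P$ be
non-constant. For $e=(i,k)$ put $a_e=(\partial P/\partial Y_e)(\eta)$, and let $\beta=\min_e w(a_e)$. The
induction hypothesis applies to the non-zero partial derivatives of $P$. It shows that
$\beta\neq+\infty$, and that
\begin{equation}\label{eq:second}
  w\big(P_\alpha(\eta)\big)>\beta\quad\mbox{whenever }|\alpha|\geq2.
\end{equation}
So it only remains to prove that $w(P(\eta))<\beta$.

Among the pairs $e=(i,k)$ with $w(a_e)=\beta$, let $I$ be the set of those for which $w(y_i)$
is least, and let $\kappa<0$ be this least value. For $e\in I$ the induction hypothesis gives
$b_e\in L$ with $b_e\sim a_e$. Define $S_\ell$ by (\ref{eq:S}), and let $\gamma_\ell=\beta+\kappa/\ell$.

Write $\eta=\eta^{\ell-1}+\Delta+\varepsilon$, where $\Delta=\eta^\ell-\eta^{\ell-1}$. For $e=(i,k)$ we have
\begin{displaymath}
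  \Delta_e=\binom{1/\ell}{k}f_\ell(y_i),\qquad w(\Delta_e)\geq\frac{w(y_i)}{\ell},\qquad
  w(\varepsilon_e)\geq\frac{w(y_i)}{\ell+1}.
\end{displaymath}
Taylor's formula at $\eta$ reads
\begin{displaymath}
  P(\eta^{\ell-1})=P(\eta)-\sum_e a_e(\Delta_e+\varepsilon_e)
  +\sum_{|\alpha|\geq2}P_\alpha(\eta)\,(-\Delta-\varepsilon)^\alpha.
\end{displaymath}
Take $\ell$ large. By (\ref{eq:arch}) and (\ref{eq:second}), the terms with $|\alpha|\geq2$ have
value $>\beta$, and so do the terms $a_e(\Delta_e+\varepsilon_e)$ with $w(a_e)>\beta$. If $w(a_e)=\beta$, then
$w(a_e\varepsilon_e)\geq\beta+\kappa/(\ell+1)>\gamma_\ell$. If moreover $e\notin I$, then $w(a_e\Delta_e)>\gamma_\ell$. Finally
$w((a_e-b_e)\Delta_e)>\gamma_\ell$ for $e\in I$. Altogether
\begin{equation}\label{eq:main}
  w\big(P(\eta)-P(\eta^{\ell-1})-S_\ell\big)>\gamma_\ell.
\end{equation}

Let $E$ be generated over $M$ by the $y_i$, the $b_e$ and the coefficients of $P$. It does not
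depend on $\ell$. Since $K\subseteq M$, the element $P(\eta^{\ell-1})$ belongs to $E_\ell$, and $S_\ell$ is an
$E$-linear combination of the $r_\ell(y_i)$. For $\ell$ large, Claims~\ref{cl:ramif} and
\ref{cl:noncancel} give
\begin{displaymath}
  w\big(P(\eta^{\ell-1})+S_\ell\big)\leq w(S_\ell)=\gamma_\ell.
\end{displaymath}
With (\ref{eq:main}) this yields $w(P(\eta))\leq\gamma_\ell<\beta$.
\end{proof}

Seen from a higher level, the jets are no longer immediate over $L$. They are
residually transcendental, and this will let us pass from one level to the next.

\begin{corollary}\label{co:higher}
  Let $H'$ be a level strictly containing $H$. The $\eta_{i,k}$ are $w_{H'}$-integral, and
  their residues are algebraically independent over $\res_{H'}L$.
\end{corollary}

\begin{proof}
Put $w'=w_{H'}$. We have $v(\eta_{i,k})\geq v(y_i)$ and $v(y_i)\in H'$, so $w'(\eta_{i,k})\geq0$. Let
$P\in L[Y]$ be non-zero with $w'(P(\eta))>0$. By (\ref{eq:dom}), $w'(P_\alpha(\eta))>0$ for every $\alpha$.
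As $P=\sum_\alpha P_\alpha(\eta)(Y-\eta)^\alpha$, all the coefficients of $P$ have positive value for $w'$.
\end{proof}

\section{Extension along a chain}
\label{se:chain}

We call {\df good isomorphism} an isomorphism $\sigma:M\to M'$ of submodels which is good at
every point of $M$, where $M$ has cardinality $2^{\aleph_0}$ and $v(M^\times)$ has finite rational
rank. The identity of $K$ is good by Lemma~\ref{le:cluster}. If $\sigma$ is good then so are
$\sigma^{-1}$ and the identity of $M$.

\begin{lemma}\label{le:extension}
  Let $\sigma:M\to M'$ be a good isomorphism, and $x,x'\in\UU$. Assume that $\sigma$ maps the type of
  $x$ over $M$ to the type of $x'$ over $M'$, in the language of rings. Then $\sigma$ extends to a
  good isomorphism which sends $x$ to $x'$.
\end{lemma}

\begin{proof}
Let $L_0=\langle M(x)\rangle$. By Fact~\ref{fa:qe}, $\sigma$ extends to an isomorphism of submodels
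$\sigma_0:L_0\to L_0'$ with $\sigma_0x=x'$. The rational rank of $v(L_0^\times)$ is finite, so the levels of
the large elements of $L_0$ form a finite chain
\begin{displaymath}
  H_1\subsetneq H_2\subsetneq\cdots\subsetneq H_r.
\end{displaymath}
We construct successive extensions $\sigma_j:L_j\to L'_j$ of $\sigma_0$, for $1\leq j\leq r$, between
submodels of cardinality $2^{\aleph_0}$, with the following properties.
\begin{description}
  \item[(Imm)] $L_j/L_{j-1}$ is $H_j$-immediate.
  \item[(Good)] $\sigma_j$ is good at every large element of $L_j$ of level $H_j$.
  \item[(Up)] For $i>j$, if $L_0/M$ is $H_i$-finitary then so is $L_j/M$.
\end{description}
Suppose that $\sigma_{j-1}$ has been constructed. Let us call {\em new} a cluster of level $H_j$
which meets $L_{j-1}$ but not $M$.

\paragraph{Case 1:} There is no new cluster.

We take $\sigma_j=\sigma_{j-1}$. Then (Imm) and (Up) are clear, and (Good) follows from
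Lemma~\ref{le:cluster} because $\sigma$ is good.

\paragraph{Case 2:} There are new clusters.

Then $L_0/M$ is not $H_j$-immediate. Indeed, otherwise it would be $H_i$-immediate for every
$i\leq j$, and by induction on $i$ Case~1 would apply at each of the steps $1,\dots,j$. By
Lemma~\ref{le:dicho}(\ref{it:dicho}) and (Up), $L_{j-1}/M$ is therefore $H_j$-finitary.

Choose one point $y_s\in L_{j-1}$ in each new cluster. Put $y'_s=\sigma_{j-1}y_s$ and
\begin{displaymath}
  \eta=\big(F_k(y_s)\big)_{s,k},\qquad\eta'=\big(F_k(y'_s)\big)_{s,k}.
\end{displaymath}
The hypotheses of Section~\ref{se:jets} hold for $H_j$, $M\subseteq L_{j-1}$ and any finite number of
the $y_s$. Since $\sigma_{j-1}$ preserves $R$ and $Q$, the $y'_s$ are large and have a common level
$H'$, and $\sigma_{j-1}$ is an isomorphism of valued fields from $(L_{j-1},w_{H_j})$ to
$(L'_{j-1},w_{H'})$. So these hypotheses also hold for $H'$, $M'\subseteq L'_{j-1}$ and the $y'_s$.

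Let $P$ be a non-zero polynomial over $L_{j-1}$, and $P'$ its image by $\sigma_{j-1}$. The
truncations of $\eta$ are mapped by $\sigma_{j-1}$ to those of $\eta'$. By Proposition~\ref{pr:jets},
$P(\eta)$ and $P'(\eta')$ are non-zero, and for $n$ large enough the element $b=P(\eta^n)$ of
$L_{j-1}$ satisfies
\begin{equation}\label{eq:both}
  P(\eta)\sim_{H_j}b\quad\mbox{and}\quad P'(\eta')\sim_{H'}\sigma_{j-1}b.
\end{equation}
Thus $\sigma_{j-1}$ extends to a field isomorphism $L_{j-1}(\eta)\to L'_{j-1}(\eta')$ sending $\eta$ to $\eta'$.
By (\ref{eq:both}) it preserves the property of being an $n$-th power in $\UU$, for every $n$.
Fact~\ref{fa:qe} extends it to an isomorphism $\sigma_j$ defined on $L_j=\langle L_{j-1}(\eta)\rangle$.

Property (Imm) follows from (\ref{eq:both}) and Lemma~\ref{le:dicho}(\ref{it:hull}). By
(Imm), a cluster of level $H_j$ which meets $L_j$ already meets $L_{j-1}$. So it contains a point
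of $M$ or one of the $y_s$. At these points $\sigma_j$ is good, and Lemma~\ref{le:cluster} gives
(Good). Property (Up) follows from Corollary~\ref{co:higher} and the first two points of
Lemma~\ref{le:dicho}.

\paragraph{End of the proof.}

We check that $\sigma_r$ is good. By (Imm), $v(L_r^\times)=v(L_0^\times)$, so this group has finite
rational rank and every large $y\in L_r$ has level $H_j$ for some $j$. The steps after the $j$-th
are immediate for levels containing $H_j$, hence $L_r/L_j$ is $H_j$-immediate. The cluster of $y$
therefore meets $L_j$. By (Good) and Lemma~\ref{le:cluster}, $\sigma_r$ is good at $y$. At the
points which are not large it is good by the same lemma.
\end{proof}

\begin{corollary}\label{co:elementary}
  Good isomorphisms are $\cL$-elementary. Every finite tuple of $\UU$ lies in a submodel
  whose identity is good.
\end{corollary}

\begin{proof}
Good isomorphisms preserve the atomic formulas of $\cL$, and are elementary in the language of
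rings. By saturation and Lemma~\ref{le:extension}, any element can be added to the domain or
to the range of a good isomorphism. So they form a back-and-forth system, which gives the
first assertion. For the second, apply Lemma~\ref{le:extension} finitely many times, starting
from the identity of $K$.
\end{proof}

\begin{theorem}[$P$-minimality]\label{th:pmin}
  The structure $(K,A_0,A_1,\dots)$ is $P$-minimal, and hence so is $(K,A)$.
\end{theorem}

\begin{proof}
Let $\varphi(x;t)$ be an $\cL$-formula, with $x$ a single variable, and let $a$ be a tuple of $\UU$.
Take a submodel $M$ containing $a$ whose identity is good. If $x$ and $x'$ have the same type
over $M$ in the language of rings, some good isomorphism fixes $M$ and sends $x$ to $x'$. By
Corollary~\ref{co:elementary}, $\varphi(x;a)$ and $\varphi(x';a)$ are then equivalent. By saturation it
follows that $\varphi(\UU;a)$ is defined by a ring formula with parameters in $M$.

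By saturation again, finitely many ring formulas $\psi_1,\dots,\psi_n$ suffice as $a$ varies. So
$\UU$ satisfies the sentence
\begin{displaymath}
  \forall t\ \bigvee_{i\leq n}\exists t'\,\forall x\,\big(\varphi(x;t)\leftrightarrow\psi_i(x;t')\big).
\end{displaymath}
Every elementarily equivalent structure satisfies it too. If $\varphi$ only involves $A$ then so
does this sentence, which gives the last assertion.
\end{proof}

\section{Definable sets in $p$-adic fields}
\label{se:appli}

From now on ``definable'' means $\cL$-definable in $K$. The negative results below hold a
fortiori for the functions definable in $(K,A)$. We begin by showing that definable functions
take no value beyond those of semi-algebraic functions.

\begin{proposition}\label{pr:dcl}
  Let $g:X\subseteq K^n\to K$ be definable, and let $a$ be a point of $X$ in $\UU$. Then $g(a)$ is
  algebraic over $K(a)$.
\end{proposition}

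\begin{proof}
Suppose that $b=g(a)$ is not. Let $M$ be a submodel containing $a$ and $b$ whose identity is
good, and $T$ a transcendence basis of $M$ over $K(a)$ containing $b$. The convex hull $H$ of
$v(M^\times)$ is a level, by saturation, and $w=w_H$ is trivial on $M$. Choose $\epsilon\neq0$ with
$w(\epsilon)>0$. Let $T'$ be obtained from $T$ by replacing $b$ with $b+\epsilon$, and let
$M'=\langle K(a,T')\rangle$.

The families $T$ and $T'$ have the same residues, which are algebraically independent over
$\res K(a)$. So $w$ is trivial on $M'$ as well. The residue map sends both $M$ and $M'$
isomorphically onto the algebraic closure of $\res K(a,T)$ in $\res\UU$. We obtain an isomorphism
$\sigma:M\to M'$ fixing $K(a)$, such that $\sigma b=b+\epsilon$ and $w(\sigma z-z)>0$ for every $z\in M$.

Let $y\in M$ be large, and choose $z\in M$ with $(y,z)\in A_k$. We have $\sigma y=y(1+u)$ with
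$v(u)>H$, so $v(u)+v(y)\geq0$. By (Tay) with $D=1$, and since $v(F_k(y))\geq v(y)$,
\begin{displaymath}
  F_k(\sigma y)\equiv(1+u)^kF_k(y)\equiv F_k(y)\equiv z\equiv\sigma z\quad\mbox{mod }R.
\end{displaymath}
With Lemma~\ref{le:cluster} this shows that $\sigma$ is good, hence $\cL$-elementary. Then
$g(a)=\sigma b\neq b$, which is absurd.
\end{proof}

\begin{proposition}\label{pr:curve}
  Let $X\subseteq K$, and let $(g_1,g_2):X\to A\cap(Q\times K)$ be definable. Then $g_1$ is bounded.
\end{proposition}

\begin{proof}
Otherwise there is a point $t$ of $X$ in $\UU$ such that $y=g_1(t)$ is large. Let $z=g_2(t)$ and
$L=\langle K(y)\rangle$. The cluster of $y$ does not meet $K$. So $L/K$ is not $H_y$-immediate, and is
$H_y$-finitary by Lemma~\ref{le:dicho}(\ref{it:dicho}). Apply Proposition~\ref{pr:jets} with
$M=K$, $N=1$, $D=0$ and $\eta=z$. It shows that $z$ is transcendental over $K(y)$. Hence $K(y,z)$
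has transcendence degree $2$ over $K$. But $y$ and $z$ are algebraic over $K(t)$ by
Proposition~\ref{pr:dcl}, a contradiction.
\end{proof}

\begin{theorem}[Failure of Skolem Functions]\label{th:skolem}
  Every fibre of $A$ over $K$ is a ball, but there is no definable function $g:K\to K$ whose graph
  is contained in $A$. Thus $(K,A)$ is a $P$-minimal expansion of $K$ with neither definable Skolem
  functions nor cell decomposition in the sense of Denef.
\end{theorem}

\begin{proof}
Given such a $g$, the map $y\mapsto(y,g(y))$ on $Q$ would contradict Proposition~\ref{pr:curve}. The
structure is $P$-minimal by Theorem~\ref{th:pmin}. By the main theorem of \cite{Mou09}, a
$P$-minimal field has Denef's cell decomposition if and only if it has definable Skolem functions.
\end{proof}

To see the topological effect of this, we bring the end of $A$ to the origin. Let
\begin{displaymath}
  C=\{(0,0)\}\cup\big\{(1/y,z/y) : (y,z)\in A,\ y\in Q,\ v(y)<0\big\}.
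\end{displaymath}

\begin{theorem}[Failure of Triangulation]\label{th:triang}
  The set $C$ is compact and definable in $(K,A)$, and the origin is not isolated in it. If
  $X\subseteq K$ and $g:X\to C\setminus\{(0,0)\}$ is definable, the origin is not in the closure of $g(X)$.
  Moreover $C$ is not definably homeomorphic to any semi-algebraic set, and in particular not to the
  union of a complex of $p$-adic simplexes.
\end{theorem}

\begin{proof}
For $n\geq1$ let $C_n$ be the part of $C$ where $v(y)=-n$. It is non-empty, and compact because
$F_0$ is continuous. On $C_n$ we have $v(1/y)=n$ and $v(z/y)\geq n/2$, since $v(F_0(y))\geq v(y)/2$.
So the sets $C_n$ tend to the origin, and the first assertion follows.

Given $g=(g_1,g_2)$ as in the statement, Proposition~\ref{pr:curve} applies to $(1/g_1,g_2/g_1)$.
It shows that $g_1$ stays away from $0$.

Finally let $h:S\to C$ be a definable homeomorphism with $S$ semi-algebraic. The point
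$a=h^{-1}(0,0)$ is not isolated in $S$. The field $K$ has semi-algebraic Skolem functions
\cite{Dri84}, so there is a semi-algebraic map $\phi:K^\times\to S\setminus\{a\}$ with
$\|\phi(t)-a\|\leq|t|$ for every $t$. Then $h\circ\phi$ takes values in $C\setminus\{(0,0)\}$ and tends to the
origin at $0$. This contradicts the previous assertion.
\end{proof}

So far the family $c$ has been fixed. We now let it vary.

\begin{theorem}[Incompatible Expansions]\label{th:incomp}
  There are $2^{\aleph_0}$ $P$-minimal expansions of $K$, no two of which are reducts of a common
  $P$-minimal structure on $K$. In particular $K$ has no largest $P$-minimal expansion, and at most one
  of these structures is a reduct of the subanalytic structure.
\end{theorem}

\begin{proof}
For $S\subseteq\PP$ let $c^S$ be obtained from $c$ by adding $1$ to $c_{\ell,0}$ for each $\ell\in S$. This
family is still algebraically independent. Let $F^S$ and $A^S$ be the corresponding $F_0$ and $A$. By
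Theorem~\ref{th:pmin}, $(K,A^S)$ is $P$-minimal.

Let $S$ and $S'$ have an infinite symmetric difference $T$. For $y\in Q$ with $v(y)=-n<0$ we have
\begin{displaymath}
  F^S(y)-F^{S'}(y)=\sum_{\ell\in T,\ \ell\mid n}\pm\,r_\ell(y).
\end{displaymath}
The terms of this sum have pairwise distinct negative valuations $-n/\ell$. So the fibres of $A^S$ and
$A^{S'}$ over $y$ meet if and only if $n$ belongs to the set $W$ of positive integers with no prime
factor in $T$. Hence $(K,A^S,A^{S'})$ defines a subset of $K$ whose image by $v$ is $-W$.

The image by $v$ of a semi-algebraic subset of $K$ is a finite union of points and arithmetic
progressions. The set $W$ is infinite, since it contains the powers of $p$. But it contains no infinite
arithmetic progression, because such a progression contains multiples of every prime not dividing its
common difference. So no $P$-minimal structure on $K$ defines both $A^S$ and $A^{S'}$.

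There are $2^{\aleph_0}$ subsets of $\PP$ with pairwise infinite symmetric differences, which proves the
first assertion. The rest follows, the subanalytic structure being $P$-minimal (see \cite{DHM99}).
\end{proof}

\begin{remark}
  Our proofs use the jets only modulo $R$. They do not decide whether $(K,F_0)$ is $P$-minimal, nor
  whether $(K,A)$ has some $P$-minimal expansion with definable Skolem functions.
\end{remark}

\end{document}
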